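\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Prox}{\operatorname{Prox}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\toP}{\xrightarrow{\ \PP\ }}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Precise Asymptotics\\ of Synthetic-Data Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

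\begin{document}
\maketitle

\begin{abstract}
Exact asymptotic formulas for high-dimensional logistic regression are usually derived from Gaussian comparison inequalities, message passing, or leave-one-out expansions. Using none of these, we give a short proof of Li and Huang's characterization of the Synthetic-data Regularized Estimator (SRE) when $n/p\to\delta$, covering both informative auxiliary data and noninformative synthetic data. The proof rests on one finite-sample inequality: after an explicit correction, the vector of fitted linear predictors has a density at most $C\sqrt p$ times the standard Gaussian density. Laws of large numbers therefore carry over to the fitted values, and monotonicity of the gradient identifies the limit. The tools are changes of variables, the Cauchy--Binet formula, Gaussian integration by parts, and Chebyshev's inequality. The argument also removes the two hypotheses of the original theorem that make the auxiliary sample non-separable.
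\end{abstract}

\noindent\textbf{Keywords:} synthetic data; exact asymptotics; logistic regression; change of variables; Steiner formula

\section{Introduction}

A basic difficulty in high-dimensional inference is that classical approximations fail once the number of covariates $p$ is proportional to the sample size $n$. In logistic regression, for instance, the maximum likelihood estimator (MLE) may fail to exist \citep{CS20}, and when it exists its bias and variance are governed by a system of nonlinear equations \citep{SC19}. Such characterizations are easy to state and to use, but their proofs are long. This paper gives a short, self-contained proof for an estimator that combines two samples.

\subsection{Synthetic-data regularization in logistic regression}

Let $\rho(t)=\log(1+\exp t)$. Given observed pairs $(X_i,Y_i)_{i\le n}$ and synthetic or auxiliary pairs $(X_i^*,Y_i^*)_{i\le M}$ in $\R^p\times\{0,1\}$, and a weight $\tau>0$, the SRE of Li and Huang \citep{LH24} is
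\begin{equation}\label{eq:SRE}
\wh\beta_M=\arg\min_{\beta\in\R^p}\ \sum_{i=1}^n\bigl[\rho(X_i^\top\beta)-Y_iX_i^\top\beta\bigr]
+\frac{\tau}{M}\sum_{i=1}^M\bigl[\rho(X_i^{*\top}\beta)-Y_i^*X_i^{*\top}\beta\bigr].
\end{equation}
We set $\wh\beta_M=0$ if there is no unique minimizer. The main result of \citep{LH24} is Theorem~6 there, and Theorem~5 is its noninformative counterpart. For Gaussian covariates, they state that $\wh\beta_M$ behaves like an explicit combination of the two true coefficient vectors plus isotropic Gaussian noise. We prove both.

\subsection{Connections to existing approaches}

\paragraph{Gaussian comparison}
The proof in \citep{LH24} follows \citep{SAH19} and applies the Convex Gaussian Min-max Theorem (CGMT) \citep{TOH15}. It first bounds the estimator through the phase transition for the MLE. It then passes to an auxiliary min-max problem, reduces that problem to five scalar variables, proves that the limiting saddle point is unique, and transfers the conclusion back. Sterzinger \citep{Ste26} recently carried out this program, with a detailed treatment of localization, for a related estimator with two signal directions. For the ordinary MLE, \citep{SC19} uses approximate message passing and leave-one-out analysis. Our proof involves no min-max problem, no iteration, no uniform convergence, and no a priori bound on the estimator.

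\paragraph{The Kac--Rice formula}
The closest method is that of Asgari, Montanari and Saeed \citep{AMS25}, which follows \citep{MBB20}. They bound the expected number of local minima with the Kac--Rice formula, evaluate its exponential growth rate by random matrix theory, and show that the rate function yields sharp asymptotics for convex losses. Our Lemma~\ref{lem:density} is also a Kac--Rice computation, which we carry out directly. The difference is that the determinant never has to be estimated, because a second change of variables absorbs it.

\paragraph{Integral geometry}
The reason for this absorption is classical. The probability that a random subspace touches a convex cone in a given region is the integral of an elementary symmetric function of the curvatures, and the same function is one term of Steiner's formula. See \citep{Gla95,Ame14} for the local theory and \citep{ALMT14,MT14} for its use in locating phase transitions. Proposition~\ref{prop:dom} applies this mechanism to the minimizer of a smooth convex function. We are not aware of an earlier statement of that proposition.

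\paragraph{Other borrowed ideas}
The corrected linear predictor below has the form familiar from leave-one-out analysis \citep{EBBLY13,SC19}. The injectivity in Lemma~\ref{lem:geom} is a variant of Minty's argument for monotone operators \citep{Min62}. Reading the nonlinear system as the optimality conditions of a convex problem, as we do in Lemma~\ref{lem:ident}, is the viewpoint of \citep{KB25} and the work cited there. The final step, from norms to coordinates by rotational invariance, is the argument of \citep{ZSC22}, also used in \citep{LH24}.

\subsection{Contributions, organization, and notation}

This paper makes two contributions.
\begin{enumerate}
\item We prove a finite-sample Gaussian domination inequality that holds for every smooth strongly convex objective, with a constant that does not depend on the objective.
\item We deduce Theorems~5 and~6 of \citep{LH24} from it, under fewer hypotheses and without using any result of that paper or of the works above.
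\end{enumerate}
Section~\ref{sec:main} states the results and outlines the argument, Section~\ref{sec:disc} discusses them, and Appendix~\ref{app} contains the complete proofs.

We write $\|\cdot\|$ for the Euclidean norm (the Frobenius norm for matrices), $\phi_k$ for the standard Gaussian density on $\R^k$, and $|\mathbb S^q|$ for the area of the unit sphere in $\R^{q+1}$. A standard Gaussian vector or matrix has i.i.d.\ $\mathcal N(0,1)$ entries. For $\gamma>0$, $\Prox_{\gamma\rho}(x)$ is the unique $t$ with $t+\gamma\rho'(t)=x$. For a symmetric operator $K$, $\tr_jK$ is the $j$th elementary symmetric function of its eigenvalues. For a positive random variable $R$, $o_\PP(R)$ means $R\cdot o_\PP(1)$.

\section{Precise asymptotics of the SRE}\label{sec:main}

\subsection{Conditions and main theorem}

\begin{condition}\label{c:scale}
As $n\to\infty$, we have $n/p\to\delta$, $M/n\to m$ and $\tau/n\to\tau_0$, with $\delta,m,\tau_0\in(0,\infty)$.
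\end{condition}

\begin{condition}\label{c:data}
The $n+M$ pairs are independent, and all covariate vectors are $\mathcal N(0,I_p)$. For deterministic $\beta_0,\beta_s\in\R^p$, we have $Y_i\mid X_i\sim\mathrm{Bern}(\rho'(X_i^\top\beta_0))$ and $Y_i^*\mid X_i^*\sim\mathrm{Bern}(\rho'(X_i^{*\top}\beta_s))$. Moreover, $\|\beta_0\|\to\kappa_1>0$.
\end{condition}

\begin{condition}\label{c:source}
One of the following holds.
\begin{itemize}
\item[(I)] Informative data: $\|\beta_s\|\to\kappa_2>0$ and $\beta_0^\top\beta_s/(\|\beta_0\|\|\beta_s\|)\to\xi\in(-1,1)$.
\item[(A)] Aligned data: the same limits hold with $\xi=1$.
\item[(N)] Noninformative data: $\beta_s=0$. In this case we put $\kappa_2=\xi=0$.
\end{itemize}
\end{condition}

The relative sizes, weights and signals of the two samples are
\[
(\mu_1,\bar c_1,b_1)=\bigl(1,\ 1,\ (\kappa_1,0)^\top\bigr),\qquad
(\mu_2,\bar c_2,b_2)=\bigl(m,\ \tau_0/m,\ \kappa_2(\xi,\sqrt{1-\xi^2})^\top\bigr).
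\]
Let $z\sim\mathcal N(0,I_2)$ and $h\sim\mathcal N(0,1)$ be independent. For unknowns $(\alpha_1,\alpha_2,\sigma,\gamma)$, put
\[
a=(\kappa_1\alpha_1,\kappa_2\alpha_2)^\top,\qquad W=a^\top z+\sigma h,\qquad U_j=\Prox_{\gamma\bar c_j\rho}(W),
\]
and consider the system
\begin{subequations}\label{eq:sys}
\begin{align}
\frac{\sigma^2}{\delta}&=2\sum_{j=1}^2\mu_j\,\E\bigl[\rho'(-b_j^\top z)(W-U_j)^2\bigr],\label{eq:sysa}\\
1+m-\frac1\delta&=2\sum_{j=1}^2\mu_j\,\E\Bigl[\frac{\rho'(-b_j^\top z)}{1+\gamma\bar c_j\rho''(U_j)}\Bigr],\label{eq:sysb}\\
-\frac a\delta&=2\sum_{j=1}^2\mu_jb_j\,\E\bigl[\rho''(-b_j^\top z)\,U_j\bigr].\label{eq:sysc}
\end{align}
\end{subequations}
This is the four-equation system of \citep{LH24} in vector form. The two coordinates of \eqref{eq:sysc} are its last two equations multiplied by $2\kappa_1$ and $2\kappa_2$. In case (A), \eqref{eq:sysc} forces $\alpha_2=0$. In case (N), $\alpha_2$ drops out, and subtracting $m$ from both sides of \eqref{eq:sysb} gives the three-equation system of \citep{LH24}.

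A solution $(\alpha_{1*},\alpha_{2*},\sigma_*,\gamma_*)$ is \emph{admissible} if $\sigma_*,\gamma_*>0$. Given one, let $a_*=(\kappa_1\alpha_{1*},\kappa_2\alpha_{2*})^\top$ and
\[
\bar\beta=\begin{cases}
\alpha_{1*}\beta_0+\dfrac{\alpha_{2*}}{\sqrt{1-\xi^2}}\Bigl(\beta_s-\xi\dfrac{\kappa_2}{\kappa_1}\beta_0\Bigr)&\text{in case (I)},\\[2ex]
\alpha_{1*}\beta_0&\text{in cases (A) and (N)}.
\end{cases}
\]
As in \citep{LH24}, we call $\Psi:\R^2\to\R$ \emph{locally Lipschitz} if, for some constant $C$ and all $x,y$, we have $|\Psi(x)-\Psi(y)|\le C(1+\|x\|+\|y\|)\|x-y\|$.

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{c:scale}--\ref{c:source}, and assume that \eqref{eq:sys} has an admissible solution. Then \eqref{eq:SRE} has a unique minimizer with probability tending to one, and we have the following.

(1) In cases (I) and (N), let $\cS$ be a fixed index set with $\sqrt p\|\beta_{0,\cS}\|=O(1)$ and $\sqrt p\|\beta_{s,\cS}\|=O(1)$. Then
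\[
\frac{\sqrt p}{\sigma_*}\bigl(\wh\beta_{M,\cS}-\bar\beta_\cS\bigr)\xrightarrow{\ d\ }\mathcal N(0,I_{|\cS|}).
\]

(2) In all three cases, suppose that the empirical law of the entries of $\sqrt p\,\beta_0$ converges weakly to a law $\Pi$ with second moment $\kappa_1^2$. Let $\Psi$ be locally Lipschitz, or let $\Psi(x,y)=\mathbf 1\{|x/\sigma_*|\le t\}$ with $t>0$ fixed. Then
\[
\frac1p\sum_{j=1}^p\Psi\bigl(\sqrt p\,(\wh\beta_{M,j}-\bar\beta_j),\ \sqrt p\,\beta_{0,j}\bigr)\toP\E\,\Psi(\sigma_*h,\beta),
\]
where $h\sim\mathcal N(0,1)$ and $\beta\sim\Pi$ are independent.
\end{theorem}

\begin{remark}
Cases (I) and (A) contain Theorem~6 of \citep{LH24}, and case (N) contains Theorem~5. Those theorems also assume an admissible solution. They assume in addition that $m\delta>2$ and, in Theorem~6, that $\kappa_2$ lies below the phase-transition boundary for the MLE of the auxiliary sample. We need neither of these additional assumptions.
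\end{remark}

\subsection{Gaussian domination of the corrected linear predictors}

Let $d\ge2$ and $N>k+d$, and put $q=d-1$ and $r=\sqrt q$. Fix $Z\in\R^{N\times k}$ of rank $k$ and a strongly convex $C^2$ function $F:\R^N\to\R$ whose global minimizer lies outside $\range(Z)$. For a standard Gaussian matrix $G\in\R^{N\times d}$, let $(\wh a,\wh\theta)$ minimize $F(Za+G\theta)$, and define
\begin{equation}\label{eq:hats}
\wh\sigma=\|\wh\theta\|,\qquad \wh w=\frac{G\wh\theta}{\wh\sigma},\qquad
\wh u=Z\wh a+\wh\sigma\wh w,\qquad \wh v=\nabla F(\wh u),\qquad
\wh h=\wh w+r\frac{\wh v}{\|\wh v\|}.
\end{equation}
Thus $Z\wh a+\wh\sigma\wh h$ is the vector $\wh u$ of fitted linear predictors, corrected by a multiple of the gradient. If $\wh\theta$ were independent of $G$, then $\wh w$ would be standard Gaussian. The next result says that the correction nearly restores this property.

\begin{proposition}[Gaussian domination]\label{prop:dom}
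The quantities in \eqref{eq:hats} are almost surely well defined. There is an absolute constant $C$ such that, for every Borel set $\mathcal A\subset\R^N$,
\[
\PP(\wh h\in\mathcal A)\le C\sqrt d\int_{\mathcal A}\phi_N(x)\,dx .
\]
\end{proposition}

\subsection{Road-map of the proof}

\noindent\textbf{First step: Domination.}
The density of $\wh w$ is at most a constant times $\phi_N\cdot\tr_qK$, for a certain curvature operator $K\succeq0$. The map $\wh w\mapsto\wh h$ is injective, and its Jacobian is $\det(I+rK)\ge r^q\tr_qK$. The curvature therefore cancels, which proves Proposition~\ref{prop:dom}.

\smallskip
\noindent\textbf{Second step: A reference point.}
Chebyshev's bound $O(1/n)$ survives multiplication by $\sqrt d$, so the coordinates of $\wh h$ obey the Gaussian law of large numbers. We apply the proximal operators in \eqref{eq:sys} to $Za_*+\sigma_*\wh h$. The system says exactly that the resulting vector $u$ asymptotically satisfies the same orthogonality and norm relations as $\wh u$.

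\smallskip
\noindent\textbf{Third step: Comparison.}
Expanding $(\wh u-u)^\top(\nabla F(\wh u)-\nabla F(u))$ gives $(\wh a,\wh\sigma)\to(a_*,\sigma_*)$. Rotational invariance then yields the theorem.

\section{Discussion}\label{sec:disc}

The proof separates probability from analysis. Proposition~\ref{prop:dom} holds in finite samples and makes no reference to the logistic loss. After it, the limit is identified from finitely many empirical averages, all evaluated at the single point $(a_*,\sigma_*,\gamma_*)$.

Uniqueness of the admissible solution is a consequence of the proof and is not needed as an input. Indeed, $(a_*,\sigma_*)$ is determined as a limit in probability. It then determines $\gamma_*$, because the right side of \eqref{eq:sysa} is strictly increasing in $\gamma$.

Two questions are left open. (1) Like the original theorem, Theorem~\ref{thm:main} assumes that \eqref{eq:sys} is solvable. The single-sample results of \citep{KB25} suggest that solvability is equivalent to asymptotic non-separability of the pooled data. (2) Proposition~\ref{prop:dom} uses rotational invariance in $\theta$, so penalties such as the Lasso would require a different argument.

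\appendix
\section{Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:dom}}

Let $u^\circ$ be the global minimizer of $F$, which is the only zero of $\nabla F$. Almost surely $[Z,u^\circ,G]$ has full column rank. Hence $(\wh a,\wh\theta)$ exists and is unique, $\wh v\ne0$, and
\begin{equation}\label{eq:foc}
Z^\top\wh v=0,\qquad G^\top\wh v=0 .
\end{equation}
If $\wh\theta=0$, then $\wh u$ minimizes $F$ over $\range(Z)$. In that case $\wh v$ equals a fixed nonzero vector, and such a vector is orthogonal to $G$ with probability zero. So \eqref{eq:hats} is well defined.

For $w\notin\range(Z)$, let $(a,\sigma)$ minimize $F(Za+\sigma w)$ over $\R^k\times\R$, and put $u=Za+\sigma w$ and $v=\nabla F(u)$. Then
\begin{equation}\label{eq:orth}
Z^\top v=0,\qquad w^\top v=0 .
\end{equation}
Since $[Z,w]^\top\nabla^2F(u)[Z,w]\succ0$, the implicit function theorem shows that $a,\sigma,u,v$ are $C^1$ functions of $w$. On the open set $\Omega=\{w:\sigma>0,\ v\ne0\}$, define
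\[
\nu(w)=v/\|v\|,\qquad T(w)=w+r\nu(w).
\]
Because $\wh u$ also minimizes $F$ over $\range[Z,\wh w]$, we have $\wh w\in\Omega$, $v(\wh w)=\wh v$ and $\wh h=T(\wh w)$. Let $J=J(w)$ be the Jacobian matrix of $\nu$. As $\|\nu\|=1$, the matrix $J$ maps $\R^N$ into $\nu^\perp$. Let $K=K(w)$ be its restriction to $\nu^\perp$.

The proposition follows from two lemmas.

\begin{lemma}\label{lem:geom}
The operator $K(w)$ is symmetric and positive semidefinite for every $w\in\Omega$, and $T$ is injective on $\Omega$.
\end{lemma}

\begin{lemma}\label{lem:density}
Let $A_q=|\mathbb S^q|(2\pi)^{-q/2}q!$. For every Borel set $\mathcal B\subset\Omega$,
\[
\PP(\wh w\in\mathcal B)\le A_q\int_{\mathcal B}\phi_N(w)\,\tr_qK(w)\,dw .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Since $J$ maps into $\nu^\perp$ and $K\succeq0$,
\[
\det T'(w)=\det(I+rK)=\sum_jr^j\tr_jK\ \ge\ r^q\tr_qK .
\]
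Since $w\perp\nu(w)$, we also have $\phi_N(w)=\exp(r^2/2)\,\phi_N(T(w))$. Apply Lemma~\ref{lem:density} with $\mathcal B=T^{-1}(\mathcal A)$ and use the injectivity of $T$ to obtain
\[
\PP(\wh h\in\mathcal A)\le\frac{A_q\exp(r^2/2)}{r^q}\int_{T^{-1}(\mathcal A)}\phi_N(T(w))\det T'(w)\,dw
\le\frac{A_q\exp(q/2)}{q^{q/2}}\int_{\mathcal A}\phi_N(x)\,dx .
\]
As $|\mathbb S^q|=2\pi^{(q+1)/2}/\Gamma(\frac{q+1}2)$, Stirling's formula shows that the last constant is asymptotic to $2\sqrt{\pi q}$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Take $x,y\in\nu^\perp$, and let subscripts denote directional derivatives with respect to $w$. Then $u_y=Za_y+\sigma_yw+\sigma y$ and $v_x=\nabla^2F(u)u_x$. Differentiating \eqref{eq:orth} gives $Z^\top v_x=0$ and $w^\top v_x=-x^\top v=0$. Hence $u_y^\top v_x=\sigma y^\top v_x$, and
\[
y^\top Kx=\frac{y^\top v_x}{\|v\|}=\frac{u_y^\top\nabla^2F(u)\,u_x}{\sigma\|v\|}.
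\]
This form is symmetric and positive semidefinite.

Next suppose that $T(w)=T(\tilde w)$, and mark with a tilde the quantities attached to $\tilde w$. Taking inner products of $w+r\nu=\tilde w+r\tilde\nu$ with $\tilde\nu$ and with $\nu$ gives $w^\top\tilde\nu=\tilde w^\top\nu=r(1-\nu^\top\tilde\nu)$. By convexity of $F$ and \eqref{eq:orth},
\[
0\le(u-\tilde u)^\top(v-\tilde v)=-u^\top\tilde v-\tilde u^\top v
=-r\bigl(\sigma\|\tilde v\|+\tilde\sigma\|v\|\bigr)(1-\nu^\top\tilde\nu).
\]
Therefore $\nu=\tilde\nu$, and so $w=\tilde w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
\textbf{Step 1: a parametrization.}
Let $\omega_0$ be the first coordinate vector of $\R^d$. For $\omega\in\mathbb S^q\setminus\{\omega_0\}$, let $V=V(\omega)$ consist of the last $q$ columns of the reflection that swaps $\omega_0$ and $\omega$. Then $[\omega,V]$ is orthogonal and depends smoothly on $\omega$. For $w\in\Omega$ and $H\in\R^{N\times q}$, write $\nu=\nu(w)$ and $P=I-\nu\nu^\top$, and define
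\[
\Theta(\omega,w,H)=(G,s),\qquad B=PH,\qquad G=w\omega^\top+BV^\top,\qquad s=H^\top\nu .
\]
This is a $C^1$ map between manifolds of the same dimension $N+Nq+q$. It satisfies
\begin{equation}\label{eq:param}
G\omega=w,\qquad GV=B,\qquad G^\top\nu=0,\qquad \|G\|^2+\|s\|^2=\|w\|^2+\|H\|^2 .
\end{equation}

By rotational invariance, $\wh\omega=\wh\theta/\wh\sigma$ is uniform on $\mathbb S^q$, so it differs from $\omega_0$ almost surely. By \eqref{eq:foc}, for almost every $G$ and every $s\in\R^q$,
\[
(G,s)=\Theta\bigl(\wh\omega,\ \wh w,\ GV(\wh\omega)+\nu(\wh w)s^\top\bigr).
\]
Up to a null set, the image of $\{w\in\mathcal B\}$ under $\Theta$ thus contains $\{G:\wh w\in\mathcal B\}\times\R^q$. Integrate the standard Gaussian density of $(G,s)$ over the latter set. The change-of-variables inequality and the last identity in \eqref{eq:param} give
\begin{equation}\label{eq:cov}
\PP(\wh w\in\mathcal B)\le(2\pi)^{-q/2}\int_{\mathbb S^q}\int_{\mathcal B}\phi_N(w)\,\E_H|\det\Theta'(\omega,w,H)|\,dw\,d\omega ,
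\end{equation}
where $H$ is standard Gaussian under $\E_H$.

\textbf{Step 2: the Jacobian.}
Write a tangent vector as $(\dot\omega,\dot w,\dot H)$, where $\dot\omega=V\eta$ with $\eta\in\R^q$. The four blocks $\dot G\omega$, $V^\top\dot G^\top\nu$, $P\dot GV$ and $\dot s$ are orthonormal coordinates for its image $(\dot G,\dot s)$. Differentiating $G\omega=w$ and $G^\top\nu=0$ gives
\[
\dot G\omega=\dot w-B\eta,\qquad V^\top\dot G^\top\nu=-B^\top J\dot w .
\]
These two blocks do not involve $\dot H$. When only $H$ varies, the other two blocks equal $(P\dot H,\dot H^\top\nu)$, which is an isometric image of $\dot H$. So $\Theta'$ is block triangular. Since the columns of $B$ lie in $\nu^\perp$,
\[
|\det\Theta'|=\left|\det\begin{pmatrix}I_N&-B\\-B^\top J&0\end{pmatrix}\right|=|\det(B^\top JB)|=\det(B^\top KB).
\]

\textbf{Step 3: its expectation.}
In an orthonormal eigenbasis of $K$, with eigenvalues $\chi_1,\dots,\chi_{N-1}$, the matrix $B$ is an $(N-1)\times q$ standard Gaussian matrix. The Cauchy--Binet formula gives
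\[
\det(B^\top KB)=\sum_{|\cI|=q}(\det B_\cI)^2\prod_{i\in\cI}\chi_i ,
\]
where $B_\cI$ consists of the rows indexed by $\cI$. Expanding over permutations shows that $\E(\det B_\cI)^2=q!$. Hence $\E_H|\det\Theta'|=q!\,\tr_qK$, and \eqref{eq:cov} proves the lemma.
\end{proof}

\subsection{Reformulation and the reference point}\label{sec:reform}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and $N=n+M$. The right side of \eqref{eq:sysb} is positive, so $N/p\to(1+m)\delta>1$. We may therefore assume $N>p\ge4$.

For $y\in\{0,1\}$ we have $\rho(t)-yt=\rho((1-2y)t)$. Let $\mathbb X\in\R^{N\times p}$ have the rows $(1-2Y_i)X_i^\top$ followed by the rows $(1-2Y_i^*)X_i^{*\top}$. Then $\wh\beta_M$ minimizes $F_0(\mathbb X\beta)$, where
\[
F_0(u)=\sum_{i=1}^Nc_i\rho(u_i),\qquad c_i=1\ \ (i\le n),\qquad c_i=\tau/M\ \ (i>n).
\]
The rows of $\mathbb X$ are independent. Since $1-\rho'(t)=\rho'(-t)$, each has density $2\rho'(-\beta^\top x)\phi_p(x)$, with $\beta=\beta_0$ for $i\le n$ and $\beta=\beta_s$ for $i>n$.

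Choose an orthogonal matrix $[Q,Q_\perp]$ with $Q\in\R^{p\times2}$ and $\beta_0,\beta_s\in\range(Q)$. We take the first column of $Q$ to be $\beta_0/\|\beta_0\|$ and the second to have nonnegative inner product with $\beta_s$. In all three cases,
\begin{equation}\label{eq:Q}
Q^\top\beta_0\to b_1,\qquad Q^\top\beta_s\to b_2,\qquad \bar\beta\in\range(Q),\qquad Q^\top\bar\beta\to a_* .
\end{equation}
Put $Z=\mathbb XQ$ and $G=\mathbb XQ_\perp$, so that $k=2$ and $d=p-2$. The row densities factorize. Thus $G$ is standard Gaussian and independent of $Z$, and the rows $z_i$ of $Z$ are independent with densities $2\rho'(-\beta^\top Qz)\phi_2(z)$.

To ensure that a minimizer exists, we first work with $F_\lambda(u)=F_0(u)+\lambda\|u\|^2/2$, where $\lambda=\lambda_n>0$ is any deterministic sequence tending to zero. The global minimizer of $F_\lambda$ is a fixed nonzero vector, so almost surely it lies outside $\range(Z)$. Proposition~\ref{prop:dom} therefore applies to $F=F_\lambda$ conditionally on $Z$. Below, the quantities \eqref{eq:hats} refer to this choice. For a function $f(z,h,c)$, define
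\[
\cL[f]=\sum_{j=1}^2\mu_j\,\E\bigl[2\rho'(-b_j^\top z)\,f(z,h,\bar c_j)\bigr].
\]

\begin{lemma}\label{lem:lln}
Let $f$ be Borel and continuous in $c>0$, with $|f|\le C(1+\|z\|^2+h^2)$ locally uniformly in $c$. Then $n^{-1}\sum_{i=1}^Nf(z_i,\wh h_i,c_i)\toP\cL[f]$.
\end{lemma}

\begin{proof}
First replace $\wh h$ by a standard Gaussian vector independent of $Z$. The average then has variance $O(1/n)$, and its mean tends to $\cL[f]$ by \eqref{eq:Q} and dominated convergence. By Chebyshev's inequality, it deviates from $\cL[f]$ by more than a fixed $\eps>0$ with probability $O(1/n)$. By Proposition~\ref{prop:dom}, applied conditionally on $Z$, the same probability for $\wh h$ is $O(\sqrt d/n)\to0$.
\end{proof}

With $W=a_*^\top z+\sigma_*h$, define the following functions of $(z,h,c)$:
\[
\mathsf u=\Prox_{\gamma_*c\rho}(W),\qquad
\mathsf e=\frac{W-\mathsf u}{\sigma_*}=\frac{\gamma_*}{\sigma_*}\,c\rho'(\mathsf u),\qquad
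\mathsf w=h-\mathsf e .
\]
Then $\mathsf e$ is bounded for bounded $c$, and $\mathsf u=a_*^\top z+\sigma_*\mathsf w$. The derivative of $\mathsf u$ in $W$ is $\mathsf u'=1/(1+\gamma_*c\rho''(\mathsf u))\in(0,1)$.

\begin{lemma}\label{lem:ident}
We have $\cL[\mathsf e^2]=1/\delta$, $\cL[\mathsf w\mathsf e]=0$ and $\cL[z\mathsf e]=0$.
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:sysa}. Since $\cL[1]=1+m$, equation \eqref{eq:sysb} says that $\cL[1-\mathsf u']=1/\delta$. Gaussian integration by parts in $h$ gives $\cL[h\mathsf e]=\cL[1-\mathsf u']=\cL[\mathsf e^2]$, which is the second identity. Integration by parts in $z$ gives
\[
\sigma_*\cL[z\mathsf e]=a_*\cL[1-\mathsf u']-2\sum_j\mu_jb_j\,\E\bigl[\rho''(-b_j^\top z)(W-U_j)\bigr].
\]
Here $\E[\rho''(-b_j^\top z)W]=0$ because $\rho''$ is even, so the right side vanishes by \eqref{eq:sysc}.
\end{proof}

\subsection{Convergence of the signal and noise components}

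\begin{lemma}\label{lem:conv}
For every sequence $\lambda_n\to0$ as above, $\Delta:=(\wh a-a_*,\ \wh\sigma-\sigma_*)\toP0$.
\end{lemma}

\begin{proof}
Write $\langle x,y\rangle_n=x^\top y/n$ and $\|x\|_n=\|x\|/\sqrt n$. Put $R=1+\|\Delta\|$, so that $\wh\sigma=O(R)$. Let $u,e,w\in\R^N$ list the values of $\mathsf u,\mathsf e,\mathsf w$ at the points $(z_i,\wh h_i,c_i)$, and let $L=[Z,w]$. Finally, let $\wh e=\wh h-\wh w=r\wh v/\|\wh v\|$. Then $\wh w-w=e-\wh e$ and
\begin{equation}\label{eq:diff}
u=Za_*+\sigma_*w,\qquad \nabla F_0(u)=\frac{\sigma_*}{\gamma_*}e,\qquad \wh u-u=L\Delta+\wh\sigma(e-\wh e).
\end{equation}
Since $\|\wh e\|_n^2=(p-3)/n\to1/\delta$, Lemmas~\ref{lem:lln} and~\ref{lem:ident} give
\begin{equation}\label{eq:approx}
L^\top e/n=o_\PP(1),\qquad \|e\|_n-\|\wh e\|_n=o_\PP(1),\qquad \|u\|_n=O_\PP(1).
\end{equation}
Also $\wh v=\nabla F_0(\wh u)+\lambda\wh u$ satisfies $\|\wh v\|_n=O(1)$. Indeed, $0<\rho'<1$, and $\lambda\|\wh u\|^2/2\le F_\lambda(\wh u)\le F_\lambda(0)=O(n)$.

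\textbf{Step 1: monotonicity of the gradient.}
By \eqref{eq:foc}, $\wh v$ is orthogonal to $Z$ and $\wh w$, and it is a positive multiple of $\wh e$. The Cauchy--Schwarz inequality therefore gives
\[
\langle\wh u-u,\wh v\rangle_n=\sigma_*\langle\wh w-w,\wh v\rangle_n=\sigma_*\langle e-\wh e,\wh v\rangle_n
\le\sigma_*\|\wh v\|_n\bigl(\|e\|_n-\|\wh e\|_n\bigr)=o_\PP(1).
\]
By \eqref{eq:diff} and \eqref{eq:approx},
\[
\langle\wh u-u,e\rangle_n=\frac{\Delta^\top L^\top e}{n}+\frac{\wh\sigma}2\bigl(\|e-\wh e\|_n^2+\|e\|_n^2-\|\wh e\|_n^2\bigr)
=\frac{\wh\sigma}2\|e-\wh e\|_n^2+o_\PP(R).
\]
Moreover, $-\lambda\langle\wh u-u,\wh u\rangle_n\le\lambda\|u\|_n^2/4=o_\PP(1)$. Since $\nabla F_0(\wh u)-\nabla F_0(u)=\wh v-\lambda\wh u-(\sigma_*/\gamma_*)e$, these three estimates combine to
\[
\Lambda+\frac{\sigma_*\wh\sigma}{2\gamma_*}\|e-\wh e\|_n^2\le o_\PP(R),\qquad\text{where}\quad
\Lambda=\frac1n\sum_{i=1}^Nc_i(\wh u_i-u_i)\bigl(\rho'(\wh u_i)-\rho'(u_i)\bigr).
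\]
Both terms on the left are nonnegative, as is every summand of $\Lambda$. Using \eqref{eq:diff} again,
\begin{equation}\label{eq:small}
\Lambda=o_\PP(R),\qquad \|\wh u-u-L\Delta\|_n=\wh\sigma\|e-\wh e\|_n=o_\PP(R).
\end{equation}

\textbf{Step 2: strict convexity on a bounded set.}
Let $\cI=\{i:\|z_i\|\le1,\ |\wh h_i|\le1\}$. For $i\in\cI$, both $|u_i|$ and the norm of the row $L_i=(z_i,w_i)$ are at most a constant $C_0$. By Lemma~\ref{lem:lln}, $n^{-1}\sum_{i\in\cI}L_iL_i^\top$ converges in probability. Its limit is positive definite: since $\partial_h\mathsf w=\mathsf u'>0$, no nonzero linear form in $(z,\mathsf w)$ vanishes on $\{\|z\|\le1,|h|\le1\}$. As $(L_i^\top\Delta)^2\le C_0\|\Delta\|\,|L_i^\top\Delta|$ on $\cI$, there is a constant $\ell_0>0$ such that, with probability tending to one,
\[
\ell_0\|\Delta\|\le\frac1n\sum_{i\in\cI}|L_i^\top\Delta| .
\]
Fix $\eps>0$. If $i\in\cI$ and $|\wh u_i-u_i|\ge\eps$, then $|\rho'(\wh u_i)-\rho'(u_i)|\ge\eps\min_{|t|\le C_0+\eps}\rho''(t)$. The weights $c_i$ are bounded away from zero. Hence $n^{-1}\sum_{i\in\cI}|\wh u_i-u_i|\le\eps N/n+C_\eps\Lambda$ for a constant $C_\eps$. By \eqref{eq:small} and the Cauchy--Schwarz inequality, with probability tending to one,
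\[
\ell_0\|\Delta\|\le\frac{\eps N}{n}+C_\eps\Lambda+\sqrt{N/n}\,\|\wh u-u-L\Delta\|_n=(1+m)\eps+o_\PP(1+\|\Delta\|).
\]
Absorbing the last term and letting $\eps\downarrow0$ gives $\Delta\toP0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Step 1: existence and convergence of the SRE.}
Let $\wh\beta^{\lambda}=Q\wh a+Q_\perp\wh\theta$ be the minimizer of $F_\lambda(\mathbb X\beta)$. Almost surely $\mathbb X$ has full column rank, so $F_0(\mathbb X\beta)$ is strictly convex. Fix such data and let $\lambda\downarrow0$. Every limit point of $\wh\beta^\lambda$ minimizes $F_0(\mathbb X\beta)$. If there is no minimizer, it follows that $\|\wh\beta^\lambda\|\to\infty$. Otherwise, comparing objective values gives $\|\mathbb X\wh\beta^\lambda\|\le\|\mathbb X\wh\beta_M\|$, and hence $\wh\beta^\lambda\to\wh\beta_M$.

We can therefore choose a deterministic $\lambda_n\le1/n$ such that, with probability at least $1-1/n$, one of two things happens: either $\|\wh\beta^{\lambda_n}\|>n$, or the minimizer exists and $\|\wh\beta^{\lambda_n}-\wh\beta_M\|\le1/n$. By Lemma~\ref{lem:conv}, the first alternative has vanishing probability. So the minimizer exists with probability tending to one, and
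\begin{equation}\label{eq:limit}
Q^\top\wh\beta_M\toP a_*,\qquad \|Q_\perp^\top\wh\beta_M\|\toP\sigma_* .
\end{equation}

\textbf{Step 2: a Gaussian representation.}
Let $O$ be a $d\times d$ orthogonal matrix. Replacing $G$ by $GO$ preserves the law of $(Z,G)$, leaves $Q^\top\wh\beta_M$ unchanged, and multiplies $Q_\perp^\top\wh\beta_M$ by $O^\top$. Thus the law of $\wh\beta_M$ is unchanged if we replace the direction of its component in $\range(Q_\perp)$ by that of $\zeta-QQ^\top\zeta$, where $\zeta\sim\mathcal N(0,I_p)$ is independent of the data. By \eqref{eq:Q} and \eqref{eq:limit},
\begin{equation}\label{eq:rep}
\sqrt p\,(\wh\beta_M-\bar\beta)\overset{d}{=}D:=s_n\zeta+\sqrt p\,Q\eps_n ,
\end{equation}
where
\[
s_n=\frac{\sqrt p\,\|Q_\perp^\top\wh\beta_M\|}{\|\zeta-QQ^\top\zeta\|}\toP\sigma_*,\qquad
\eps_n=Q^\top(\wh\beta_M-\bar\beta)-\frac{s_nQ^\top\zeta}{\sqrt p}\toP0 .
\]

\textbf{Step 3: part (1).}
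By \eqref{eq:rep} and Slutsky's theorem, it suffices that the rows of $\sqrt p\,Q$ indexed by $\cS$ be bounded. In case (I), we have $Q=[\beta_0,\beta_s]\,[Q^\top\beta_0,Q^\top\beta_s]^{-1}$, and the inverse converges to $[b_1,b_2]^{-1}$. The bound then follows from the hypothesis on $\cS$. In case (N), the second column of $Q$ is an arbitrary unit vector orthogonal to $\beta_0$, and we choose it to vanish on $\cS$.

\textbf{Step 4: part (2).}
Let $\Psi$ be locally Lipschitz and put $t_j=\sqrt p\,\beta_{0,j}$, so that $p^{-1}\sum_jt_j^2\to\kappa_1^2$. By \eqref{eq:rep}, $\|D-\sigma_*\zeta\|^2/p\toP0$. The Cauchy--Schwarz inequality then gives
\[
\frac1p\sum_j\Psi(D_j,t_j)-\frac1p\sum_j\Psi(\sigma_*\zeta_j,t_j)\toP0 .
\]
The second average has independent terms, whose variances are $O(1+t_j^2)$, so its variance is $O(1/p)$. Its mean is $p^{-1}\sum_j\psi(t_j)$, where $\psi(t)=\E\,\Psi(\sigma_*h,t)$ is continuous and grows at most quadratically. The empirical law of the $t_j$ converges to $\Pi$ weakly and in second moment, so this mean tends to $\int\psi\,d\Pi=\E\,\Psi(\sigma_*h,\beta)$.

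Finally, the indicator $\mathbf 1\{|x/\sigma_*|\le t\}$ lies between two Lipschitz functions of $x$ whose expectations under $\mathcal N(0,\sigma_*^2)$ are arbitrarily close. The result for the indicator follows. \qed

\end{document}
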